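# A short proof of the stochastic quantization of $\lambda\phi^4_2$ on Moyal space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Song, Weber and Wulkenhaar proved that the Langevin dynamics of the two-dimensional Grosse–Wulkenhaar model is globally well posed and has an invariant measure, for every coupling $\lambda\ge0$. We give a short, self-contained proof. It rests on the fact that the $N\times N$ corner of the free field has operator norm $O(\log N)$. In weighted operator norms, all the product estimates reduce to $\|ab\|\le\|a\|\|b\|$, and a single energy inequality for $\operatorname{Tr}v^4$ gives global bounds. We need neither an enumeration of diagrams nor a second-order expansion.

## 1. Introduction

### The model

We use the setting of [1], which is the Grosse–Wulkenhaar model [2] at $\Omega=1$ in the matrix basis. Fix $\theta>0$, $M^2\ge0$ and $\lambda\ge0$, and put
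$$g=\frac{\theta\lambda}{4},\qquad A_{mn}=m+n+1+\frac{\theta M^2}{4}\qquad(m,n\ge0).$$
Fields are Hermitian matrices $x=(x_{mn})_{m,n\ge0}$. Write $(Ax)_{mn}=A_{mn}x_{mn}$ and $S_t=e^{-tA}$. The truncation $\Pi_Nx$ keeps the entries with $m,n<N$ and sets the others to zero.

The space $H^\alpha$ has norm $\|x\|_{H^\alpha}^2=\sum A_{mn}^{2\alpha}|x_{mn}|^2$. The space $K_T^\beta$ consists of the paths $v\in C([0,T];H^0)\cap C((0,T];H^\beta)$ for which $t^\beta\|v(t)\|_{H^\beta}$ is bounded.

Let $B$ be a Hermitian matrix of Brownian motions for a filtration $(\mathcal F_t)$, with $\mathbb E[B_{mn}(t)\overline{B_{kl}(t)}]=2t\,\mathbf 1_{(m,n)=(k,l)}$. Let $z$ be the adapted stationary solution of $dz=-Az\,dt+dB$. At each time $z$ is centred Gaussian, and
$$\mathbb E[z_{mn}\overline{z_{kl}}]=A_{mn}^{-1}\,\mathbf 1_{(m,n)=(k,l)}.\tag{1}$$
The counterterm $c_N=\mathbb E[(\Pi_Nz)^2]$ is diagonal, with entries $\sum_{k<N}A_{mk}^{-1}$ for $m<N$. Set
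$$z_1^N=\Pi_Nz,\qquad z_2^N=(z_1^N)^2-c_N,\qquad z_3^N=(z_1^N)^3-c_Nz_1^N-z_1^Nc_N.\tag{2}$$
As in [1], the Wick powers $\mathbf z=(z_1,z_2,z_3)=(z,{:}z^2{:},{:}z^3{:})$ are defined as the limit of $\mathbf z^N=(z_1^N,z_2^N,z_3^N)$. We construct this limit in Lemma 1.

The stochastic quantization equation is $d\phi=-(A\phi+g\,{:}\phi^3{:})\,dt+dB$. By definition it means that $\phi=z+v$, where
$$v(t)=S_tv_0-g\int_0^tS_{t-s}F(\mathbf z(s),v(s))\,ds\tag{3}$$
and
$$F(\mathbf z,v)=v^3+G(\mathbf z,v),\qquad G(\mathbf z,v)=v^2z_1+vz_1v+z_1v^2+z_1vz_1+z_2v+vz_2+z_3.\tag{4}$$
As usual for a stochastic differential equation, a random initial value is $\mathcal F_0$-measurable. It may depend on $z(0)$ in any way. This convention is used only for the Markov property and for invariance.

### The theorem

**Theorem.** *Let $\lambda\ge0$, $0<\varepsilon\le\frac14$ and $\beta=\frac12-\varepsilon$.*

**(a)** *Almost surely, for every $v_0\in H^0$ and every $T>0$, equation (3) has exactly one solution in $K_T^\beta$.*

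**(b)** *There is a separable Banach space $X$, with continuous embeddings $H^0\subset X\subset H^{-1/2-\varepsilon}$, such that $z(t)\in X$ almost surely for each $t$. The dynamics $\phi=z+v$ extends to all initial values in $X$. It is a Markov process whose semigroup $(P_t)$ maps $C_b(X)$ into itself.*

**(c)** *Let $\phi(0)=z(0)+v_0$, where $v_0$ is any random initial value in $H^0$, and let $\mu_t$ be the law of $\phi(t)$. There are times $t_k\to\infty$ such that*
$$\frac1{t_k}\int_0^{t_k}\mu_s\,ds$$
*converges weakly on $X$, and hence on $H^{-1/2-\varepsilon}$, to a probability measure $\nu$ with $\nu P_t=\nu$ for all $t\ge0$.*

For $\varepsilon>\frac14$, part (c) follows by embedding.

### Previous results

Part (c) is the main theorem of Song, Weber and Wulkenhaar [1, Theorem 1.4], and part (a) is their Theorems 1.1 and 1.3. I know of no other proof. Earlier, Wang [3] constructed the model by Borel summation for $\lambda$ in a cardioid domain. As noted in [4], the paper [1] does not prove uniqueness of the invariant measure or identify it with Wang's measure. We do not address those two questions either.

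The proof in [1] measures matrices by the sizes of their entries and estimates the seven $v$-dependent terms of $F$ case by case. The term $zvz$ requires a graph-reduction calculus and the verification of 105 Wick contractions. The global bound [1, Theorem 1.2] requires a second-order expansion of $v$ and a further random tensor with three indices.

### What is new

1. We construct the Wick powers in a weighted *operator* norm with arbitrarily small weight. Every product in (4), including $zvz$, is then bounded by the same deterministic inequality. The 105 contractions, the random tensor and all stochastic estimates of time increments disappear.
2. We test the equation against $v^3$ instead of $v$. One bound then handles all of $G$ at once. This replaces the second-order expansion and the auxiliary estimate [1, Theorem 1.2].
3. The same argument gives part (b). This is the Feller property on which the Krylov–Bogoliubov argument relies, and it is not verified in [1]. We also use no moments of $v_0$.

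The decomposition $\phi=z+v$ is due to Da Prato and Debussche [5]. Testing against odd powers of $v$ and then applying the Krylov–Bogoliubov argument follows the commutative theory of Mourrat–Weber [6] and Tsatsoulis–Weber [7]. In Lemma 1 we play a logarithmic bound against a polynomial rate of convergence, an idea that goes back to Nelson [8].

### Standard facts

We use no result of [1]. Besides basic analysis and probability, we use four textbook facts.

* **Wick's theorem** [9, Ch. 3]. For centred jointly Gaussian variables,
$$\mathbb E\big[{:}\xi_1\cdots\xi_j{:}\ \overline{{:}\eta_1\cdots\eta_j{:}}\big]=\sum_{\sigma\in\mathfrak S_j}\prod_i\mathbb E[\xi_i\overline{\eta_{\sigma(i)}}].$$
Wick products of different degrees are orthogonal.
* **Hypercontractivity** [9, Ch. 5]. A polynomial $U$ of degree at most 3 in jointly Gaussian variables satisfies $\|U\|_{L^p}\le C_p\|U\|_{L^2}$ for $p<\infty$.
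* **Nets** [10, Ch. 4]. The unit sphere of $\mathbb C^n$ has a $\frac14$-net with at most $9^{2n}$ points. For Hermitian $W$, the operator norm of $W$ is at most twice the maximum of $|\langle u,Wu\rangle|$ over the net.
* **The Löwner–Heinz inequality** [11, Ch. V]. If $0\le a\le b$ are matrices and $0<r\le1$, then $a^r\le b^r$.

## 2. Two operator norms

Fix $\delta=\min\{\varepsilon/4,\,1/50\}$. Constants $C$ may depend on $\delta$, $g$ and $\theta M^2$, but never on the size of a matrix. The symbol $\|\cdot\|$ denotes the operator norm on $\ell^2$.

Let $D$ be the diagonal matrix with entries $d_m=A_{mm}$. Then $m+1\le d_m\le C(m+1)$ and $A_{mn}=\frac12(d_m+d_n)$, so
$$Ax=\tfrac12(Dx+xD),\qquad S_tx=e^{-tD/2}\,x\,e^{-tD/2}.$$
Define
$$\|x\|_X=\|D^{-\delta}xD^{-\delta}\|,\qquad \|v\|_Y=\|D^{\delta}vD^{\delta}\|.$$
Let $X$ be the space of Hermitian matrices $x$ for which $D^{-\delta}xD^{-\delta}$ is a compact operator. Define $Y$ in the same way with $D^\delta vD^\delta$. Both are separable Banach spaces. On each of them the maps $\Pi_N$ are contractions that converge strongly to the identity. For $\mathbf z\in X^3$ write $|\mathbf z|=\sum_j\|z_j\|_X$.

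**Compactness.** If $\pi$ is the projection onto the first $L$ coordinates, then $x-\Pi_Lx=(1-\pi)x+\pi x(1-\pi)$. Hence
$$\|x-\Pi_Lx\|_X\le2L^{-\delta}\|x\|.\tag{5}$$
Also $\|x\|=\sup_L\|\Pi_Lx\|$ is lower semicontinuous on $X$. So each ball $\{\|x\|\le r\}$ is totally bounded and closed in $X$, and is therefore compact.

**Embeddings.** We have
$$\|v\|_Y\le\|v\|_{H^{2\delta}},\qquad \|x\|_X\le\|x\|_{H^0},\qquad\|x\|_{H^{-1/2-3\delta}}\le C\|x\|_X.\tag{6}$$
The first two hold because the Hilbert–Schmidt norm dominates the operator norm and $1\le d_md_n\le A_{mn}^2$. The third holds because $A_{mn}^{-1/2-3\delta}\le Cd_m^{-1/2-\delta}\,d_m^{-\delta}d_n^{-\delta}$ and $D^{-1/2-\delta}$ is Hilbert–Schmidt. In particular $H^0\subset X\subset H^{-1/2-\varepsilon}$.

**Smoothing.** The semigroup $S_t$ is contractive on $X$, and it is strongly continuous because finite matrices are dense. From $\sup_{a>0}a^re^{-ta}\le C_rt^{-r}$ and (6) we get
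$$\|S_tx\|_Y\le Ct^{-4\delta}\|x\|_X,\qquad\|S_tx\|_{H^\alpha}\le Ct^{-\alpha-1/2-3\delta}\|x\|_X\quad(0\le\alpha\le\tfrac12).\tag{7}$$

**Products.** No monomial in (4) has two adjacent factors from $\mathbf z$. For finite matrices, substitute $z_j=D^\delta\hat z_jD^\delta$ and $v=D^{-\delta}\hat vD^{-\delta}$ into $D^{-\delta}FD^{-\delta}$. Every positive power of $D$ cancels, and the remaining powers have norm at most 1. For example,
$$D^{-\delta}(z_1vz_1)D^{-\delta}=\hat z_1\hat v\hat z_1,\qquad\text{so}\qquad\|z_1vz_1\|_X\le\|z_1\|_X^2\|v\|_Y.$$
Thus each monomial is a bounded multilinear expression, and $F$ extends continuously to a map $X^3\times Y\to X$. The extension equals $\lim_NF(\Pi_N\mathbf z,\Pi_Nv)$, so its entries are the usual series for matrix products. Writing $w=(\mathbf z,v)$ and $|w|=|\mathbf z|+\|v\|_Y$, we have $F(0)=0$ and
$$\|G(\mathbf z,v)\|_X\le C(1+|\mathbf z|)^2(1+\|v\|_Y)^2,\tag{8}$$
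$$\|F(w)-F(w')\|_X\le C(1+|w|+|w'|)^2\,|w-w'|.\tag{9}$$

## 3. The Wick powers

**Lemma 1.** *There is a jointly measurable $X^3$-valued process $\mathbf z$ with the following properties.*

1. *The law of $\mathbf z(t)$ does not depend on $t$, and $|\mathbf z(t)|$ has moments of all orders.*
2. *For each $t$, almost surely $\mathbf z^N(t)\to\mathbf z(t)$ in $X^3$. In particular $z_1(t)=z(t)$ almost surely.*
3. *Almost surely, $\mathbf z^N\to\mathbf z$ in $L^p(0,T;X^3)$ for all finite $p$ and $T$.*

*Proof.* Fix a time, and let $p\ge2$ and $N\ge2$.

*Step 1: operator norms grow logarithmically.* Let $W=\Pi_{2L}z-\Pi_Lz$. Its entries have variance at most $1/L$. By (1), for each unit vector $u$, the real Gaussian variable $\langle u,Wu\rangle$ also has variance at most $1/L$. A union bound over a net gives
$$\mathbb P(\|W\|>r)\le2\cdot9^{4L}e^{-Lr^2/8}\le2e^{-r^2/16}\qquad(r\ge12).$$
So each moment of $\|W\|$ is bounded uniformly in $L$. Summing over dyadic $L<N$ and adding the entry $z_{00}$ gives $(\mathbb E\|\Pi_Nz\|^p)^{1/p}\le C_p\log N$. Since $\|c_N\|\le1+\log N$, definition (2) yields
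$$(\mathbb E\|z_j^N\|^p)^{1/p}\le C_p(\log N)^3\qquad(j=1,2,3).\tag{10}$$

*Step 2: entries converge at a polynomial rate.* For $m,n<N$, in terms of ordinary Wick products of scalar variables,
$$(z_2^N)_{mn}=\sum_{k<N}{:}z_{mk}z_{kn}{:}\,,\qquad(z_3^N)_{mn}=\sum_{k,l<N}{:}z_{mk}z_{kl}z_{ln}{:}\;+\;\mathbf 1_{m=n}\sum_{k<N}\frac{z_{kk}}{A_{mk}}.$$
The last sum comes from contracting the first and third factors, a contraction that (2) does not subtract.

Let $N\le N'\le2N$ and $\Delta_j=z_j^{N'}-z_j^N$. By (1) and Wick's theorem, a sum of Wick products over distinct ordered $j$-tuples of entries has second moment at most $j!$ times the sum of the products of their variances. So for $m,n<N$ we have $(\Delta_1)_{mn}=0$ and
$$\mathbb E|(\Delta_2)_{mn}|^2\le\sum_{k\ge N}\frac2{A_{mk}A_{kn}},\qquad
\mathbb E|(\Delta_3)_{mn}|^2\le\sum_{\max(k,l)\ge N}\frac6{A_{mk}A_{kl}A_{ln}}+\sum_{k\ge N}\frac1{A_{mk}^2A_{kk}}.$$
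Now $A_{mk}\ge k+1$ and $A_{mk}A_{kl}A_{ln}\ge(k+1)^{3/2}(l+1)^{3/2}$, so both right sides are at most $CN^{-1/2}$. By hypercontractivity,
$$(\mathbb E|(\Delta_j)_{mn}|^p)^{1/p}\le C_pN^{-1/4}\qquad(m,n<N).\tag{11}$$

*Step 3: combining the two bounds.* Take $L=\lceil N^{1/8}\rceil\le N$. By (5) and (6),
$$\|\Delta_j\|_X\le\|\Pi_L\Delta_j\|_{H^0}+2L^{-\delta}\|\Delta_j\|.$$
Apply (11) and Minkowski's inequality to the first term, and (10) to the second:
$$(\mathbb E\|\Delta_j\|_X^p)^{1/p}\le C_p\big(LN^{-1/4}+L^{-\delta}(\log N)^3\big)\le C_pN^{-\delta/9}.$$
Summing over dyadic scales shows that $\mathbf z^N(t)$ has a limit $\mathbf z(t)$ with
$$\mathbb E|\mathbf z^N(t)-\mathbf z(t)|^p\le C_pN^{-p\delta/9}.$$
By stationarity, neither the constant nor the law of the limit depends on $t$. This proves 1.

For large $p$ the bound is summable in $N$, which proves 2. We choose the jointly measurable version of $\mathbf z$ that equals $\lim_N\mathbf z^N(t)$ where this limit exists and is zero elsewhere. Integrating the bound over $[0,T]$ and summing over $N$ proves 3. ∎

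## 4. The energy estimate

We need the estimate only for finite matrices, with a constant that does not depend on their size.

**Lemma 2.** *Let $z_1,z_2,z_3$ be continuous paths of Hermitian $N\times N$ matrices. Let $v$ be a Hermitian $N\times N$ solution of $\dot v=-Av-gF(\mathbf z,v)$. Then*
$$\frac d{dt}\operatorname{Tr}v^4+\operatorname{Tr}v^4\le C(1+|\mathbf z|)^{400}.$$

*Proof.* Multiply the equation by $v^3$ and take the trace:
$$\frac14\frac d{dt}\operatorname{Tr}v^4+\operatorname{Tr}(Dv^4)+g\operatorname{Tr}v^6=-g\operatorname{Tr}(Gv^3).\tag{12}$$
Since $D\ge1$, this settles the case $g=0$. Assume $g>0$, and put
$$Q=1+\operatorname{Tr}(Dv^4)+\operatorname{Tr}v^6,\qquad |v|=(v^2)^{1/2}.$$
For every vector $\psi$ we have $|\langle\psi,G\psi\rangle|\le\|G\|_X\langle\psi,D^{2\delta}\psi\rangle$. Computing the trace in an eigenbasis of $v$ and using (8), we obtain
$$|\operatorname{Tr}(Gv^3)|\le C(1+|\mathbf z|)^2\,(1+\|v\|_Y)^2\,\operatorname{Tr}(D^{2\delta}|v|^3).\tag{13}$$
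We bound the last two factors by powers of $Q$.

*The norm.* The positive matrix $D^{1/2}v^4D^{1/2}$ has trace at most $Q$, so $v^4\le QD^{-1}$. The Löwner–Heinz inequality gives $|v|^{8\delta}\le Q^{2\delta}D^{-2\delta}$. Also $\|v\|\le Q^{1/6}$. Therefore
$$\pm v\le\|v\|^{1-8\delta}|v|^{8\delta}\le Q^{1/6+2\delta/3}D^{-2\delta}.$$
Multiplying on both sides by $D^\delta$ shows that $\|v\|_Y\le Q^{1/6+2\delta/3}$.

*The trace.* Let $b_m=(|v|^3)_{mm}$. Jensen's inequality for the spectral measure of $v$ at the $m$-th basis vector gives $b_m^2\le(v^6)_{mm}$ and $b_m^{4/3}\le(v^4)_{mm}$. Hence $\sum b_m^2\le Q$ and $\sum d_mb_m^{4/3}\le Q$. Split the sum at $L=\lceil Q^{1/4}\rceil$ and apply Hölder's inequality to each part:
$$\begin{aligned}
\operatorname{Tr}(D^{2\delta}|v|^3)=\sum_md_m^{2\delta}b_m
&\le\Big(\sum_{m<L}d_m^{4\delta}\Big)^{1/2}Q^{1/2}+\Big(\sum_{m\ge L}d_m^{8\delta-3}\Big)^{1/4}Q^{3/4}\\
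&\le CL^{2\delta}\big(L^{1/2}Q^{1/2}+L^{-1/2}Q^{3/4}\big)\le CQ^{5/8+\delta/2}.
\end{aligned}$$

Since $\delta\le\frac1{50}$, the total power of $Q$ in (13) is
$$2\Big(\frac16+\frac{2\delta}3\Big)+\frac58+\frac\delta2=\frac{23}{24}+\frac{11\delta}6\le\frac{199}{200}.$$
Young's inequality now gives
$$g|\operatorname{Tr}(Gv^3)|\le\min\{g,\tfrac12\}\,Q+C(1+|\mathbf z|)^{400}.$$
Insert this in (12) and use $\operatorname{Tr}(Dv^4)\ge\operatorname{Tr}v^4$. ∎

## 5. The solution map

This section is deterministic. Fix $T>0$. By *data* we mean a pair $(v_0,\mathbf z)\in X\times L^{400}(0,T;X^3)$.

**Proposition 3.** *For all data, equation (3) has a unique solution $v=V(v_0,\mathbf z)$ in $C([0,T];X)\cap L^6(0,T;Y)$. The map $V$ is continuous into this space. If $v_0\in H^0$, then*
$$\|v(t)\|^4\le e^{-t}\|v_0\|_{H^0}^4+C\int_0^te^{-(t-s)}(1+|\mathbf z(s)|)^{400}\,ds,\tag{14}$$
*with $C$ independent of $T$.*

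*Proof.* *Step 1: local solutions and uniqueness.* Let $u(t)=S_tv_0-g\int_0^tS_{t-s}f(s)\,ds$, where $f\in L^2(0,\tau;X)$ and $\tau\le T$. Then $u$ is continuous in $X$. By (7) and the Cauchy–Schwarz inequality,
$$\|u(t)\|_X+t^{4\delta}\|u(t)\|_Y\le C_T\big(\|v_0\|_X+\|f\|_{L^2(0,\tau;X)}\big)\qquad(0<t\le\tau).\tag{15}$$
So $\|u\|_{L^6(0,\tau;Y)}$ is at most $C\tau^{1/6-4\delta}$ times the right side of (15). By (9) and Hölder's inequality, $F$ maps $L^6(0,\tau;X^3\times Y)$ to $L^2(0,\tau;X)$ and is Lipschitz on bounded sets, uniformly in $\tau\le T$.

Since $\frac16-4\delta>0$, for each $r$ there is $\tau=\tau(r,T)>0$ with the following property. For data of norm at most $r$, the right side of (3) maps the unit ball of $L^6(0,\tau;Y)$ into itself and has Lipschitz constant at most $\frac12$ there. Its fixed point solves (3) on $[0,\tau]$. By the same estimates, the fixed point is a Lipschitz function of such data, with values in $C([0,\tau];X)\cap L^6(0,\tau;Y)$.

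Any two solutions with the same data lie in the unit ball of $L^6(0,\tau';Y)$ for small $\tau'$, so they agree on $[0,\tau']$. Restarting at the last time up to which they agree proves uniqueness on $[0,T]$.

*Step 2: a uniform bound for finite data.* Call the data *finite* if $\mathbf z$ is continuous and, for some $N$, all of $v_0$ and $z_j(t)$ are $N\times N$ matrices. Finite data are dense. For such data, (3) is an ordinary differential equation in the Hermitian $N\times N$ matrices. By Lemma 2 its solution exists on all of $[0,T]$.

We claim that $\sup_{t\le T}\|v(t)\|_X\le C(r,T)$ for finite data of norm at most $r$. On $[0,\tau]$ this follows from Step 1. Since $t^{-1/2-3\delta}$ is integrable at $0$, Step 1 and (7) also give
$$\int_0^\tau\|v(t)\|_{H^0}\,dt\le C_T\big(\|v_0\|_X+\|F(\mathbf z,v)\|_{L^1(0,\tau;X)}\big)\le C(r,T).$$
So there is $t_0\le\tau$ with $\|v(t_0)\|_{H^0}\le C(r,T)/\tau$. Now integrate Lemma 2 from $t_0$ and use
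$$\|v\|_X^4\le\|v\|^4\le\operatorname{Tr}v^4\le\|v\|_{H^0}^4.$$
This proves the claim. Integrating from $0$ instead proves (14) for finite data.

*Step 3: general data.* By the claim, we can apply Step 1 on consecutive intervals whose length depends only on $r$ and $T$. Hence $V$ is Lipschitz on bounded sets of finite data, with values in $C([0,T];X)\cap L^6(0,T;Y)$. It therefore extends continuously to all data. The extension solves (3), by (9) and (15).

For $v_0\in H^0$, approximate by finite data with initial values $\Pi_Nv_0$. Then (14) passes to the limit, because the operator norm is lower semicontinuous on $X$. ∎

## 6. Proof of the theorem

From now on $\mathbf z$ is the process of Lemma 1, and we use $z_1$ as our version of $z$. Almost surely, Proposition 3 applies for all $T$ and all $v_0\in X$. By uniqueness, the solutions for different $T$ are consistent.

### Part (a)

If $v\in K_T^\beta$, then (6) and interpolation between $H^0$ and $H^\beta$ give $\|v(t)\|_Y\le\|v(t)\|_{H^{2\delta}}\le Ct^{-2\delta}$. Thus $K_T^\beta\subset C([0,T];X)\cap L^6(0,T;Y)$, and uniqueness follows from Proposition 3.

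It remains to check that $v=V(v_0,\mathbf z)$ lies in $K_T^\beta$ when $v_0\in H^0$. Here constants may depend on the data and on $T$. By (15), $\|v(s)\|_Y\le Cs^{-4\delta}$. So by (9),
$$\|F(\mathbf z(s),v(s))\|_X\le s^{-12\delta}\rho(s),\qquad\text{where }\rho=C(1+|\mathbf z|)^3\in L^p(0,T)\text{ for all }p<\infty.$$
For $0\le\alpha<\frac12-3\delta$ and large $p$, estimate (7) and Hölder's inequality give
$$t^\alpha\|v(t)-S_tv_0\|_{H^\alpha}\le Ct^\alpha\int_0^t(t-s)^{-\alpha-1/2-3\delta}s^{-12\delta}\rho(s)\,ds\le C_{\alpha,p}\,t^{1/2-15\delta-1/p}.$$
The last exponent is positive. Also $t^\alpha\|S_tv_0\|_{H^\alpha}\le C\|v_0\|_{H^0}$. Hence $t^\alpha\|v(t)\|_{H^\alpha}$ is bounded for every such $\alpha$, and $v(t)\to v_0$ in $H^0$ as $t\to0$.

The permitted range of $\alpha$ contains $\beta$ and some $\alpha>\beta$. Interpolating the bound in that $H^\alpha$ with continuity in $X\subset H^{-1}$ shows that $v\in C((0,T];H^\beta)$. So $v\in K_T^\beta$.

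### Part (b)

For $x\in X$ define the solution started at $x$, and its cutoff version, by
$$\Phi_t(x)=z(t)+V\big(x-z(0),\mathbf z\big)(t),\qquad\Phi^N_t(x)=\Pi_Nz(t)+V\big(\Pi_N(x-z(0)),\mathbf z^N\big)(t).$$
For $f\in C_b(X)$ put $P_tf(x)=\mathbb Ef(\Phi_t(x))$ and $P_t^Nf(x)=\mathbb Ef(\Phi^N_t(x))$. Continuity of $V$ and dominated convergence show that $P_tf\in C_b(X)$.

By (2) and (4), we have $F(\mathbf z^N,v)=\varphi^3-c_N\varphi-\varphi c_N$ for $\varphi=z_1^N+v$. So $\varphi=\Phi^N(x)$ solves
$$d\varphi=-\big[A\varphi+g(\varphi^3-c_N\varphi-\varphi c_N)\big]dt+\Pi_N\,dB,\qquad\varphi(0)=\Pi_Nx.$$
This is an autonomous finite-dimensional equation with locally Lipschitz drift and no explosion. Its solution is therefore Markov: for every $\mathcal F_0$-measurable $\xi\in X$,
$$\mathbb E\big[f(\Phi^N_{s+t}(\xi))\mid\mathcal F_s\big]=P_t^Nf(\Phi_s^N(\xi)).$$

Fix $t$. By Lemma 1 and continuity of $V$, almost surely $\Phi_t^N(x_N)\to\Phi_t(x)$ for every convergent sequence $x_N\to x$ in $X$. Consequently $P_t^Nf(x_N)\to P_tf(x)$ for every such sequence. Apply this with $x_N=\Phi_s^N(\xi)$ and let $N\to\infty$ in the last display. Dominated convergence gives
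$$\mathbb E\big[f(\Phi_{s+t}(\xi))\mid\mathcal F_s\big]=P_tf(\Phi_s(\xi)).\tag{16}$$
This is the Markov property. Taking expectations with deterministic $\xi$ gives $P_{s+t}=P_sP_t$.

### Part (c)

We have $\phi(t)=\Phi_t(z(0)+v_0)=z(t)+v(t)$. By (14), Lemma 1 and Markov's inequality,
$$\sup_{t\ge0}\mathbb P\big(\|v(t)\|^4>2r\big)\le\mathbb P\big(\|v_0\|_{H^0}^4>r\big)+\frac Cr\,\mathbb E(1+|\mathbf z(0)|)^{400}.$$
The right side tends to $0$ as $r\to\infty$. Operator-norm balls are compact in $X$, so the laws of $v(t)$, $t\ge0$, are tight on $X$. The law of $z(t)$ is a fixed probability measure on the Polish space $X$, so it is tight too. Since a sum of two compact sets is compact, the family $(\mu_t)_{t\ge0}$ is tight.

The averages $\nu_T=\frac1T\int_0^T\mu_s\,ds$ are therefore tight. By Prokhorov's theorem, there are $t_k\to\infty$ such that $\nu_{t_k}$ converges weakly on $X$ to a probability measure $\nu$. By (6), the convergence also holds on $H^{-1/2-\varepsilon}$.

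Finally, let $f\in C_b(X)$ and $t\ge0$. By (16), $\mu_s(P_tf)=\mu_{s+t}(f)$, so
$$|\nu_T(P_tf)-\nu_T(f)|=\frac1T\left|\int_T^{T+t}\mu_s(f)\,ds-\int_0^t\mu_s(f)\,ds\right|\le\frac{2t\|f\|_\infty}T.$$
Since $P_tf\in C_b(X)$, we may let $T=t_k\to\infty$ to obtain $\nu(P_tf)=\nu(f)$. Thus $\nu$ is invariant. ∎
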